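# Exact Recovery of Overcomplete Dictionaries by Convex Sparse Matrix Factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the identification of an overcomplete dictionary $A\in\mathbb R^{d\times n}$ from $N$ random $s$-sparse combinations of its atoms. Bach, Mairal and Ponce proposed in 2008 to make this task convex by leaving the number of atoms free and penalizing the coefficients of each atom in both the $\ell_1$- and the $\ell_2$-norm. We prove that this formulation is exact. Under a restricted isometry assumption, with high probability, the generating factorization is the only global minimizer among factorizations of all sizes, up to trivial symmetries. The result allows $N\simeq n\log^7n$ and $s\simeq d/\log^{11}n$, both optimal up to logarithmic factors. It is stable under noise.

## 1 Introduction

Dictionary learning asks for the factors of a data matrix $Y=AX+E$. Here the columns of $A\in\mathbb R^{d\times n}$ are unknown atoms, the columns of $X\in\mathbb R^{n\times N}$ are sparse, and $E$ is noise. For $n>d$ the atoms are linearly dependent, and not even their number can be read off from the rank of $Y$. We ask whether a variational principle can determine the atoms, their number and their coefficients from nearly as few samples as there are atoms.

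### 1.1 Related work I

The classical criterion fixes the number of atoms and minimizes the $\ell_1$-norm of the coefficients. Gribonval and Schnass [10] showed that an incoherent basis is a local minimizer. Geng, Wang and Wright [8] extended this to overcomplete dictionaries, for $N\gtrsim n^3s$ and sparsity below the inverse coherence. If $n\ge2d$, the latter condition forces $s\lesssim\sqrt d$. They asked whether both restrictions can be relaxed, and their experiments succeed with $N=5n\log n$.

Gribonval, Jenatton and Bach [9] obtained noise-robust local minima for $N\gtrsim dn^3$ and left an analysis under restricted isometry alone to future work. For square dictionaries, Wang, Wu and Yu [21] characterized the truth as the only sharp local minimum.

Global guarantees are known for criteria involving the volume of the dictionary, due to Hu and Huang [13] in the square case and Sun and Huang [19] in the overcomplete case. The latter needs a sample size of order $(n^2/d)\log(n^2/d)$. All these criteria are non-convex and are given the correct number of atoms.

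Bach, Mairal and Ponce [2] observed that the problem becomes convex in the product of the factors once the number of atoms is free. A pure $\ell_1$-penalty then makes every sample its own atom, so they added an $\ell_2$-term to favor small dictionaries. Haeffele and Vidal [12] developed optimality conditions for such penalties. To our knowledge, it has remained open whether the minimizers of this formulation recover the dictionary that generated the data.

### 1.2 Problem setting

Let $d\le n$, and let $A$ have unit columns $a_1,\dots,a_n$. We use the standard random model

$$X_{ki}=\mathbf 1\{k\in S_i\}\,\sigma_{ki}\,w_{ki}.$$

The $S_i$ are uniform $s$-subsets of $[n]$, and the $\sigma_{ki}$ are uniform signs. The $w_{ki}$ are copies of a variable $w\ge0$ with $\mathbb Ew=1$ and $\Pr[w>t]\le2e^{-t^2/\mathcal K^2}$. All these objects are independent. After scaling, this includes Gaussian and Rademacher coefficients.

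We write $x_i$ for the columns and $x^k$ for the rows of $X$. Each atom is used on average $m:=Ns/n$ times. For $\gamma>0$, let $\omega$ be either of the norms

$$\omega(z)=\|z\|_1+\gamma\|z\|_2,\qquad\qquad \omega(z)=\big(\|z\|_1^2+\gamma^2\|z\|_2^2\big)^{1/2}.$$

The second is the one of [2], and the first is of the type studied in [12]. For $D\in\mathbb R^{d\times R}$ with columns $D_j$ and $Z\in\mathbb R^{R\times N}$ with rows $Z^j$, put

$$\Theta(D,Z)=\sum_{j=1}^R\|D_j\|_2\,\omega(Z^j).$$

The program we analyze is

$$\min_{R\in\mathbb N,\;D,\;Z}\ \Theta(D,Z)\quad\text{subject to}\quad DZ=Y.\tag{1}$$

Its value is a norm of $Y$. This is the sense in which the formulation is convex.

Let $\delta_t(A)$ be the smallest $\delta$ such that $\big|\|Ac\|_2^2-\|c\|_2^2\big|\le\delta\|c\|_2^2$ for all $t$-sparse $c$.

**Assumption 1.1.** For some integer $L\ge\max\{L_0,\log N\}$, where $L_0$ depends only on $\mathcal K$,

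$$sL^6\le n,\qquad \delta_{sL^6}(A)\le L^{-2},\qquad N\ge nL^7,\qquad L^{-1/4}m\le\gamma^2\le m .$$

### 1.3 Contribution

Under Assumption 1.1 we prove three statements.

1. The minimizers of (1) are exactly the ground truth and its trivial modifications (Theorem 2.3). In particular, (1) determines $n$.
2. This holds for nearly linear sparsity and a nearly linear number of samples at once (Corollary 2.6). The results in [8, 9] do not reach either regime, even locally. Compared with [19], the factor $n/d$ in the sample size is replaced by logarithms.
3. The penalized form of (1) tolerates arbitrary noise of small relative energy (Theorem 2.4).

**Our contribution in light of [15].** We start from Maly's treatment of non-orthogonal sparse decompositions. He penalizes the factors in $\ell_1$ and $\ell_2$ simultaneously and balances the two terms according to the sparsity level. Comparing a minimizer with the ground truth then shows that its factors are effectively sparse, without any use of orthogonality.

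We apply this principle to the rows of $X$, which are about $m$-sparse. This leads to the choice $\gamma\approx\sqrt m$. In [15] the unknown is the product, and its decomposition need not be unique. Here the product is observed, and we show that the balanced penalty singles out the decomposition. The new ingredient is a dual certificate that is valid for all candidate atoms on the sphere at once.

### 1.4 Related work II

Certificates over a continuum of atoms are familiar from super-resolution [4]. The two linear conditions on our certificate are analogous to the local optimality conditions in [8]. As in that paper, we enforce them by a variant of Gross's golfing scheme [11]. Mixed $\ell_1$-$\ell_2$ atomic norms were used in [16] to estimate a single sparse rank-one matrix.

A separate line of work designs efficient algorithms. It covers square dictionaries [18], nearly linear sample size with sparsity a small power of $d$ [1], and much larger sparsity at the price of more samples [3, 17]. We make no claim about efficient computation.

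### 1.5 Outline and Notation

Section 2 states the results and reduces them to the existence of a certificate. Section 3 constructs it, and Section 4 lists what remains open.

Constants $c,C$ and those hidden in $\lesssim$, $\simeq$ and $O(\cdot)$ depend only on $\mathcal K$. We take $L_0$ large compared with all of them. The operator, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$. The submatrix of $B$ with columns in $S$ is $B_S$, and $t_+=\max\{t,0\}$.

Let $\hat X$ have rows $\hat x^k=x^k/\|x^k\|_2$. The normalized true components are $\Phi_k=a_k(\hat x^k)^\top$. Given $(D,Z)$, we discard vanishing terms and write

$$D_j(Z^j)^\top=t_j\Psi_j,\qquad t_j>0,\quad\|\Psi_j\|_F=1.$$

We let $k(j)$ be the index of a $\Phi_k$ closest to $\Psi_j$ in Frobenius norm.

## 2 Main Results

### 2.1 General Properties of Minimizers

**Definition 2.1 (Certificate).** A matrix $\Lambda\in\mathbb R^{d\times N}$ is a certificate with margin $\mu>0$ if $\langle\Lambda,AX\rangle=\Theta(A,X)$ and

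$$\langle\Lambda,vz^\top\rangle\le\omega(z)-\mu\min_k\|vz^\top-\Phi_k\|_F^2\tag{2}$$

for all unit vectors $v\in\mathbb R^d$ and $z\in\mathbb R^N$.

**Lemma 2.2 (Regularity).** *Given such a certificate, every pair $(D,Z)$ satisfies*

$$\mu\sum_jt_j\|\Psi_j-\Phi_{k(j)}\|_F^2\le\Theta(D,Z)-\Theta(A,X)-\langle\Lambda,DZ-AX\rangle .$$

*Proof.* Apply (2) to each $\Psi_j$, multiply by $t_j$ and sum. Then use $\langle\Lambda,AX\rangle=\Theta(A,X)$. ∎

### 2.2 Reconstruction Properties of Minimizers

Both theorems of this subsection hold on the event of Theorem 2.5 below.

**Theorem 2.3 (Exact recovery).** *Let Assumption 1.1 hold and let $Y=AX$. With probability at least $1-e^{-L}$, the pair $(A,X)$ minimizes (1), and every minimizer satisfies*

$$\Psi_j=\Phi_{k(j)}\quad\text{for all }j,\qquad\sum_{j:\,k(j)=k}t_j=\|x^k\|_2\quad\text{for all }k.$$

*Thus, after merging parallel atoms, every minimizer equals $(A,X)$ up to order, signs and scaling.*

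*Proof.* For feasible $(D,Z)$, Lemma 2.2 gives $\Theta(D,Z)\ge\Theta(A,X)$. Equality forces $\Psi_j=\Phi_{k(j)}$ for all $j$. The $\Phi_k$ are linearly independent because $\hat X$ has full row rank. Comparing coefficients in $DZ=AX$ finishes the proof. ∎

For noisy data we use $J_\nu(D,Z)=\|Y-DZ\|_F^2+\nu\,\Theta(D,Z)$. Since $\|AX\|_F\simeq\sqrt{nm}$ and $\sum_k\|x^k\|_2\simeq n\sqrt m$, the next theorem compares relative errors with the relative noise level $\nu$.

**Theorem 2.4 (Stable recovery).** *Let Assumption 1.1 hold with $\gamma=\sqrt m$. With probability at least $1-e^{-L}$, the following is true for all $\nu\in(0,1]$ and all $Y=AX+E$ with $\|E\|_F\le\nu\sqrt{nm}$. Every pair of any size with $J_\nu(D,Z)\le J_\nu(A,X)$ satisfies*

$$\frac1{n\sqrt m}\sum_jt_j\|\Psi_j-\Phi_{k(j)}\|_F^2\lesssim\nu,\qquad\frac1{n\sqrt m}\sum_k\Big|\sum_{j:\,k(j)=k}t_j-\|x^k\|_2\Big|\lesssim\|A\|\sqrt\nu .$$

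*Proof.* Put $\eta=\nu\sqrt{nm}$ and $r=\|Y-DZ\|_F$. By hypothesis and Lemma 2.2,

$$0\le c\sqrt m\sum_jt_j\|\Psi_j-\Phi_{k(j)}\|_F^2\le\frac{\eta^2-r^2}{\nu}+C\sqrt{nm}\,(r+\eta).$$

This gives $r\lesssim\eta$, and then the first bound. Also, $\sqrt m\sum_jt_j\le\Theta(D,Z)\le\Theta(A,X)+\eta^2/\nu\lesssim nm$.

Let $\Xi=\sum_jt_j(\Psi_j-\Phi_{k(j)})$. Each summand has rank at most two, so Cauchy–Schwarz yields $\|\Xi\|_*\lesssim\sqrt\nu\,n\sqrt m$. With $\tau_k=\sum_{k(j)=k}t_j-\|x^k\|_2$ we have

$$A\operatorname{diag}(\tau)\hat X=(DZ-AX)-\Xi .$$

Take the inner product with $U=A\operatorname{diag}(\operatorname{sign}\tau)(\hat X\hat X^\top)^{-1}\hat X$. The left side becomes $\|\tau\|_1$. Since $\|U\|_F\le2\sqrt n$ and $\|U\|\le2\|A\|$, the right side is at most $C\sqrt n\,\eta+2\|A\|\|\Xi\|_*$. ∎

### 2.3 Existence of Certificates

**Theorem 2.5.** *Under Assumption 1.1, the following hold with probability at least $1-e^{-L}$. We have $\hat X\hat X^\top\succeq\frac14\mathrm{Id}$ and $\|x^k\|_1\simeq\|x^k\|_2^2\simeq m$ for all $k$. Moreover, there is a certificate with margin $\mu\gtrsim\gamma^2/\sqrt m$ and $\|\Lambda\|_F\lesssim\sqrt{nm}$.*

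**Corollary 2.6 (Random dictionaries).** *Let $A$ have independent uniform entries $\pm d^{-1/2}$, let $n$ be large, and let $\gamma=\sqrt m$. If $d\ge Cs\log^{11}n$ and $Cn\log^7n\le N\le n^2$, then the conclusions of Theorems 2.3 and 2.4 hold with probability at least $1-1/n$.*

*Proof.* Take $L=\lceil2\log n\rceil$. By [7, Theorem 9.2], $\delta_t(A)\le\delta$ with probability at least $1-\epsilon$ once $d\ge C\delta^{-2}(t\log(en/t)+\log(2/\epsilon))$. Apply this with $t=sL^6$, $\delta=L^{-2}$ and $\epsilon=n^{-2}$. ∎

**Remark 2.7.** Only logarithmic factors can be gained in these conditions. For $s\ge d$, every spanning dictionary represents the data with sparsity $s$. For $N<n$ there is $b\ne0$ with $b^\top X=0$. Then $(A+vb^\top)X=AX$ for all $v$, so a continuum of dictionaries explains the data with the same supports.

**Remark 2.8.** Both parts of $\omega$ are needed. With the $\ell_1$-norm alone, (1) is minimized by $D=Y$, $Z=\mathrm{Id}$. With the $\ell_2$-norm alone, it is minimized by the singular value decomposition, cf. [2].

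## 3 Proofs

We now prove Theorem 2.5. We first construct a matrix that satisfies the first-order optimality conditions exactly. We then bound its correlation with every unit vector. No net of the sphere in $\mathbb R^d$ is used, which keeps a factor $d$ out of the sample size.

### 3.1 Preliminaries

"With high probability" means with failure probability $O(e^{-2L})$. We use two standard tools.

**Matrix Bernstein inequality** [20, Theorem 1.6]. Let $W_i$ be independent centered $d_1\times d_2$ matrices with $\|W_i\|\le b$. Suppose that $\|\sum\mathbb EW_iW_i^\top\|$ and $\|\sum\mathbb EW_i^\top W_i\|$ are at most $V$. Then

$$\Pr\Big[\big\|\textstyle\sum W_i\big\|\ge t\Big]\le(d_1+d_2)\exp\Big(-\frac{t^2}{2V+2bt/3}\Big).$$

Centering at most doubles $b$ and does not increase $V$. Our dimensions are at most $N^2\le e^{2L}$. Hence, for uncentered summands,

$$\Big\|\sum(W_i-\mathbb EW_i)\Big\|\lesssim\sqrt{VL}+bL\tag{3}$$

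with probability at least $1-e^{-10L}$. This permits union bounds over $O(N^3)$ applications. For positive semidefinite $W_i$ one may take $V=b\|\sum\mathbb EW_i\|$.

**Talagrand's inequality** [14, Chapter 4]. If $f$ is convex and $b$-Lipschitz, and $\sigma$ is a vector of independent uniform signs, then $\Pr[f(\sigma)>\operatorname{med}f+bt]\le4e^{-t^2/16}$.

Put $p=s/n$. Splitting $A$ into blocks of at most $sL^6$ columns bounds $\|A\|^2$ by $4n/(sL^6)$. Assumption 1.1 therefore gives

$$p\le L^{-6},\qquad p\|A\|^2\le4L^{-6},\qquad m\ge sL^7,\qquad\sqrt{sm}\le mL^{-7/2}.\tag{4}$$

For $|S|\le s$, let $P_S$ be the orthogonal projection onto the range of $A_S$. Let $a_k^S$, $k\in S$, be the columns of $A_S(A_S^\top A_S)^{-1}$. Restricted isometry implies

$$\|(a_k^S-a_k)_{k\in S}\|\lesssim L^{-2},\qquad\tfrac12P_S\preceq A_SA_S^\top\preceq2P_S,\qquad\|A_S^\top a_k\|_2\le L^{-2}\ \ (k\notin S).\tag{5}$$

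Let $\mathcal T$ be the space of $d\times n$ matrices whose columns satisfy $b_k\perp a_k$. Let $\Pi$ be the orthogonal projection onto $\mathcal T$. We write $I_k=\{i:k\in S_i\}$ and $P_i=P_{S_i}$.

Finally, fix a partition of $[N]$ into $2L$ *batches* of nearly equal size. Group them into two *halves* of $L$ batches each.

### 3.2 Supports and Magnitudes

For a uniform $s$-subset $S$, put $\bar P_k=\mathbb E[P_S\mid k\in S]$ and $\bar a_k=\mathbb E[a_k^S\mid k\in S]$.

**Lemma 3.1.** *For $|T|\le s$ and $B\in\mathcal T$,*

$$\|(\bar a_k-a_k)_{k\in T}\|\lesssim L^{-2},\qquad\|(\bar P_kb_k)_{k\in T}\|\lesssim L^{-2}\|B_T\|.$$

*Proof.* Let $S'$ be a uniform $(s-1)$-subset of $[n]$. Put $P'=P_{S'}$ and $\chi_k=\mathbf 1\{k\notin S'\}/\Pr[k\notin S']$. Then, for every function $f$,

$$\mathbb E[f(S)\mid k\in S]=\mathbb E[\chi_kf(S'\cup\{k\})].$$

By (4) and (5), $\mathbb E(\chi_k-1)^2\lesssim L^{-6}$ and $\|\mathbb EP'\|\le2p\|A\|^2\lesssim L^{-6}$.

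For $k\notin S'$ let $q_k=a_k-P'a_k$. Then $\|P'a_k\|_2\le2L^{-2}$ and

$$a_k^{S'\cup\{k\}}=\frac{q_k}{\|q_k\|_2^2},\qquad P_{S'\cup\{k\}}=P'+\frac{q_kq_k^\top}{\|q_k\|_2^2}.$$

Let $h$ be a unit vector supported on $T$. Put $h_k'=h_k\chi_k/\|q_k\|_2^2$, read as $0$ for $k\in S'$. Then $\mathbb E\|h'-h\|_2\lesssim L^{-3}$. Hence

$$\sum_kh_k\bar a_k=\mathbb E\,(\mathrm{Id}-P')Ah'$$

differs from $Ah$ by $O(L^{-3})$. This is the first claim.

Similarly, with $h_k''=h_k'\langle q_k,b_k\rangle$,

$$\sum_kh_k\bar P_kb_k=(\mathbb EP')Bh+\mathbb E\,P'B\big((\chi_k-1)h_k\big)_k+\mathbb E\,(\mathrm{Id}-P')Ah''.$$

The first two terms are $O(L^{-3}\|B_T\|)$. For the third, use $|\langle q_k,b_k\rangle|=|\langle P'a_k,b_k\rangle|\le2L^{-2}\|B_T\|$. ∎

**Lemma 3.2.** *With high probability, the following hold for all $k$ and all batches $\mathcal B$, with the convention $w^0=1$.*

*(a) We have $\max_iw_{ki}\lesssim\sqrt L$. For $r\in\{0,1,2,4\}$,*
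$$\sum_{i\in I_k\cap\mathcal B}w_{ki}^r=(1+O(L^{-2}))\,p|\mathcal B|\,\mathbb Ew^r\simeq m/L .$$

*(b) $|I_k\cap I_l|\lesssim mL^{-6}$ for $l\ne k$.*

*(c) $\sum_{i\in I}|S_i\cap J|\le L(|I|+|J|)$ for all $J\subset[n]$ and all $I\subset[N]$ with $|I|=L^4$.*

*(d) For $r\in\{0,1,2\}$,*
$$\Big\|\sum_{i\in I_k\cap\mathcal B}w_{ki}^r(P_i-\bar P_k)\Big\|+\Big\|\sum_{i\in I_k\cap\mathcal B}w_{ki}^r(a_k^{S_i}-\bar a_k)\Big\|_2\lesssim\sqrt m .$$

*Proof.* (a) The bound on the maximum follows from a union bound. Truncation at $C\sqrt L$ changes the moments by $O(e^{-L})$. Now apply (3) with $V\lesssim m/L$ and $b\lesssim L^2$.

(b) The mean is at most $mp$, so (3) gives the bound $C(mp+L)\lesssim mL^{-6}$.

(c) Any $t$ prescribed incidences $k\in S_i$ occur together with probability at most $p^t$. Take $t=L(|I|+|J|)$. A fixed pair $(I,J)$ fails with probability at most $(e|I||J|p/t)^t\le(e/L^3)^t$. There are at most $N^{|I|+|J|}\le e^t$ pairs of these sizes. Sum over $|J|$.

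(d) Condition on $I_k$ and the magnitudes, assuming (a) for this $k$. The summands are then independent and centered. Apply (3) with $V\lesssim m/L$ and $b\lesssim L$. ∎

From now on we fix supports and magnitudes as in Lemma 3.2, so that only the signs are random. We record three consequences.

First, (a) gives $\|x^k\|_1=(1+O(L^{-2}))m$ and $\|x^k\|_2^2=(1+O(L^{-2}))m\,\mathbb Ew^2$.

Second, the entries with $w_{ki}\ge\frac12$ contribute at least $m/3$ to $\|x^k\|_1$. By Cauchy–Schwarz,

$$|\{i\in I_k:w_{ki}\ge\tfrac12\}|\gtrsim m.\tag{6}$$

Third, (d) and Lemma 3.1 with $T=\{k\}$ show that for unit $u\perp a_k$ and $r\in\{0,2\}$,

$$\sum_{i\in I_k\cap\mathcal B}w_{ki}^r\|P_iu\|_2^2\lesssim mL^{-3}.\tag{7}$$

### 3.3 Construction of the Certificate

To treat both norms together, we choose numbers $\vartheta,\theta_k,\gamma_k$ such that

$$\omega(z)\ge\vartheta\big(\theta_k\|z\|_1+\gamma_k\|z\|_2\big)\quad\text{for all }z,\text{ with equality at }z=x^k.\tag{8}$$

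For the first norm take $\vartheta=\theta_k=1$ and $\gamma_k=\gamma_0:=\gamma$. For the second, put $\rho_k=\gamma\|x^k\|_2/\|x^k\|_1$ and $\rho=\gamma(\mathbb Ew^2/m)^{1/2}$, and take

$$\vartheta=(1+\rho^2)^{-1/2},\qquad\theta_k=\Big(\frac{1+\rho^2}{1+\rho_k^2}\Big)^{1/2},\qquad\gamma_k=\theta_k\rho_k\gamma,\qquad\gamma_0=\rho\gamma .$$

Then (8) is the Cauchy–Schwarz inequality in $\mathbb R^2$. In both cases,

$$\vartheta\simeq1,\qquad|\theta_k-1|+|\gamma_k/\gamma_0-1|\le1/L,\qquad L^{-1/2}m\le\gamma^4/m\le\gamma_0^2\lesssim m.\tag{9}$$

For $k\in S_i$, put $e_{ki}=\gamma_kw_{ki}/\|x^k\|_2$ and $\xi_{ki}=\sigma_{ki}(\theta_k+e_{ki})$. Note that $|\xi_{ki}|\lesssim\sqrt L$ and $\sum_{i\in I_k}e_{ki}^2=\gamma_k^2$. Let $\sigma_i=(\sigma_{ki})_{k\in S_i}$.

We measure $d\times n$ matrices by $\|B\|_\diamond=\max_i\|B_{S_i}\|$. Every $k$ lies in some $S_i$, so

$$\max_k\|b_k\|_2\le\|B\|_\diamond\le\sqrt s\max_k\|b_k\|_2,\qquad\|\Pi B\|_\diamond\le3\|B\|_\diamond .$$

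**Lemma 3.3.** *Let $\mathcal B$ be a batch, and let $M_i$, $i\in\mathcal B$, be fixed $d\times s$ matrices of norm at most $b$. With probability at least $1-e^{-9L}$,*

$$\Big\|\sum_{i\in\mathcal B}\big(M_i\sigma_ix_i^\top-\mathbb E\,M_i\sigma_ix_i^\top\big)\Big\|_\diamond\lesssim b\sqrt{sm}.$$

*Proof.* Fix one of the $N$ supports, call it $T$, and let $W_i=M_i\sigma_i(x_i)_T^\top$. Then $\|W_i\|\lesssim bs\sqrt L$ and

$$\mathbb EW_iW_i^\top=\|(x_i)_T\|_2^2\,M_iM_i^\top,\qquad\mathbb EW_i^\top W_i\preceq b^2s\operatorname{diag}(X_{ki}^2)_{k\in T}.$$

By Lemma 3.2(a), $V\lesssim b^2sm/L$. Apply (3) and (4). ∎

**Lemma 3.4 (Interpolation).** *With high probability there is $\Lambda=(\lambda_1,\dots,\lambda_N)$ with $\|\Lambda\|_F\lesssim\sqrt{nm}$ and the following properties.*

*(i) $\langle\lambda_i,a_k\rangle=\xi_{ki}$ for $k\in S_i$.*

*(ii) $\Lambda x^k$ is a multiple of $a_k$ for every $k$.*

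*(iii) $\lambda_i=\sum_{k\in S_i}\xi_{ki}a_k+F_i\sigma_i+\lambda_i''$, where $\|F_i\|\lesssim1/L$ and $\sum_i\|\lambda_i''\|_2^2\le L^{-2}$.*

*The matrix $F_i$ is defined for all sign patterns and does not depend on the signs in the batch containing $i$.*

*Proof.* Start with $\lambda_i^0=\sum_{k\in S_i}\xi_{ki}a_k^{S_i}$, which satisfies (i). All corrections will be orthogonal to the range of $A_{S_i}$, so they preserve (i). Property (ii) reads $\Pi(\sum_i\lambda_ix_i^\top)=0$.

*Step 1: the initial residual.* For a batch $\mathcal B$, the $k$-th column of $\mathbb E\sum_{i\in\mathcal B}\lambda_i^0x_i^\top$ is

$$\sum_{i\in I_k\cap\mathcal B}w_{ki}(\theta_k+e_{ki})\,a_k^{S_i}.$$

By Lemma 3.2(a) and (d), this equals $g_k\bar a_k$ with $0\le g_k\lesssim m/L$, up to a vector of norm $O(\sqrt m)$. Under $\Pi$ we may replace $\bar a_k$ by $\bar a_k-a_k$. Lemma 3.1 and Lemma 3.3 with $b\lesssim\sqrt L$ give

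$$\Big\|\Pi\sum_{i\in\mathcal B}\lambda_i^0x_i^\top\Big\|_\diamond\lesssim mL^{-3}+\sqrt{smL}\lesssim mL^{-3}.$$

Let $G_0$ be the sum of these projected matrices over the first half. Then $\|G_0\|_\diamond\lesssim mL^{-2}$.

*Step 2: golfing.* Let $\mathcal B_1,\dots,\mathcal B_L$ be the batches of the second half. Given $G_{t-1}\in\mathcal T$, put $h_k=\sum_{i\in I_k\cap\mathcal B_t}w_{ki}\simeq m/L$ and define

$$B_t=-G_{t-1}\operatorname{diag}(h)^{-1},\qquad\lambda_i'=(\mathrm{Id}-P_i)(B_t)_{S_i}\sigma_i\quad(i\in\mathcal B_t),$$

$$G_t=G_{t-1}+\Pi\sum_{i\in\mathcal B_t}\lambda_i'x_i^\top .$$

The matrix $B_t$ does not depend on the signs in $\mathcal B_t$. Let $b_k$ be its columns. Averaging over those signs, $G_t$ has as its mean the image under $-\Pi$ of the matrix with columns

$$\sum_{i\in I_k\cap\mathcal B_t}w_{ki}P_ib_k=h_k\bar P_kb_k+O(\sqrt m\,\|b_k\|_2).$$

Lemmas 3.1 and 3.3 therefore yield

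$$\|G_t\|_\diamond\le C\big(mL^{-3}+\sqrt{sm}\big)\|B_t\|_\diamond\le L^{-1}\|G_{t-1}\|_\diamond .$$

Consequently, $\|B_t\|_\diamond\lesssim1/L$ for all $t$, and $\|G_L\|_\diamond\le mL^{-L}$.

Repeat Steps 1 and 2 with the halves exchanged, again starting from the vectors $\lambda_i^0$ only. This defines $\lambda_i'$ on the first half. The total residual $G=\Pi\sum_i(\lambda_i^0+\lambda_i')x_i^\top$ is the sum of the two final residuals. Hence $\|G\|_F\le2\sqrt n\,mL^{-L}$.

*Step 3: exact correction.* Consider the operator

$$\mathcal H(B)=\Pi\sum_i(\mathrm{Id}-P_i)Bx_ix_i^\top$$

on $\mathcal T$. It is a sum of independent positive semidefinite operators, each of norm at most $\|x_i\|_2^2\lesssim sL$. By (7),

$$\mathbb E\langle B,\mathcal HB\rangle=\sum_k\sum_{i\in I_k}w_{ki}^2\|(\mathrm{Id}-P_i)b_k\|_2^2\simeq m\|B\|_F^2 .$$

By (3), $\|\mathcal H-\mathbb E\mathcal H\|\lesssim L\sqrt{sm}$. Thus $\mathcal H\succeq cm\,\mathrm{Id}$.

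Put $B=-\mathcal H^{-1}G$ and $\lambda_i''=(\mathrm{Id}-P_i)Bx_i$. Then $\lambda_i=\lambda_i^0+\lambda_i'+\lambda_i''$ satisfies (ii). Since $nm\le N^2\le e^{2L}$,

$$\sum_i\|\lambda_i''\|_2^2=\langle B,\mathcal HB\rangle\le C\|G\|_F^2/m\le L^{-2}.$$

For $i$ in the batch corrected by $B_t$, property (iii) holds with

$$F_i=\big(|\xi_{ki}|(a_k^{S_i}-a_k)\big)_{k\in S_i}+(\mathrm{Id}-P_i)(B_t)_{S_i}.$$

Its norm is $O(1/L)$ by (5). Finally, $\sum_{i,k}\xi_{ki}^2\lesssim nm$, which together with (iii) bounds $\|\Lambda\|_F$. ∎

### 3.4 Uniform Bounds on the Sphere

For a unit vector $u$, let $H(u)=\{k:|\langle a_k,u\rangle|\ge L^{-2}\}$. Restricted isometry gives

$$|H(u)|\le2L^4,\qquad\sum_{k\in H(u)}\langle a_k,u\rangle^2\le1+L^{-2}.\tag{10}$$

Part (c) of the next lemma says that these few atoms account for nearly all large entries of $\Lambda^\top u$.

**Lemma 3.5.** *With high probability, the following hold.*

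*(a) $|\langle\lambda_i,a_k\rangle|\le\frac14$ whenever $k\notin S_i$.*

*(b) $\sum_{i\in I_k}\langle\lambda_i,u\rangle^2\lesssim m/L$ for all $k$ and all unit $u\perp a_k$.*

*(c) For every unit $u$, the remainders $r_i=\langle\lambda_i,u\rangle-\sum_{k\in S_i\cap H(u)}\xi_{ki}\langle a_k,u\rangle$ satisfy*
$$\sum_i\big(|r_i|-\tfrac1{200}\big)_+^2\lesssim m/L .$$

*Proof.* For $H\subset[n]$ put

$$M_i^H=\big(\mathbf 1\{k\notin H\}\,|\xi_{ki}|\,a_k\big)_{k\in S_i}+F_i .$$

Then $\lambda_i=M_i^\emptyset\sigma_i+\lambda_i''$. For unit $u$,

$$\|M_i^H\|\lesssim\sqrt L,\qquad\|(M_i^H)^\top u\|_2\lesssim\sqrt L\,\|A_{S_i\setminus H}^\top u\|_2+1/L.\tag{11}$$

We make each probabilistic estimate for one batch $\mathcal B$, conditionally on all signs outside it. This fixes $M_i^H$ for $i\in\mathcal B$. It also determines whether $\|F_i\|\lesssim1/L$ on $\mathcal B$, which we may therefore assume.

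(a) By (5) and (11), $\|(M_i^\emptyset)^\top a_k\|_2\lesssim1/L$. Hoeffding's inequality and $\|\lambda_i''\|_2\le1/L$ give $|\langle\lambda_i,a_k\rangle|\lesssim L^{-1/2}$.

(b) Consider $\sum_{i\in I_k\cap\mathcal B}(M_i^\emptyset\sigma_i)(M_i^\emptyset\sigma_i)^\top$, compressed to $a_k^\perp$. By (7) and (11), its mean has norm $O(mL^{-2})$. Each summand has norm $O(sL)$. By (3), the sum has norm $O(mL^{-2})$. Add up the $2L$ batches and the contribution of the $\lambda_i''$.

(c) We first show that for every unit $u$ the set

$$\mathcal E=\{i:\|A_{S_i\setminus H(u)}^\top u\|_2^2>6L^{-3}\}$$

has fewer than $L^4$ elements. Suppose that $I\subset\mathcal E$ has size $L^4$. Let $J$ consist of the indices lying in more than $2L$ of the sets $S_i$, $i\in I$. Lemma 3.2(c) gives $|J|\le|I|$, and hence $\sum_{i\in I}|S_i\cap J|\le2L^5$.

Each of these incidences with $k\notin H(u)$ has $\langle a_k,u\rangle^2\le L^{-4}$. For indices outside $J$ we use restricted isometry on $\bigcup_{i\in I}S_i$. Together,

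$$\sum_{i\in I}\|A_{S_i\setminus H(u)}^\top u\|_2^2\le2L^5\cdot L^{-4}+2L\cdot2=6L.$$

This contradicts $I\subset\mathcal E$. By (11), every $i\notin\mathcal E$ satisfies $\|(M_i^{H(u)})^\top u\|_2\le C_1/L$ for a constant $C_1$.

Next, fix $H$ with $|H|\le2L^4$, a nonempty $I\subset\mathcal B$, and a unit $h\in\mathbb R^I$. Define

$$f(\sigma)=\sup\Big\{\sum_{i\in I}h_i\langle M_i^H\sigma_i,u\rangle:\ \|u\|_2\le1,\ \ \|(M_i^H)^\top u\|_2\le C_1/L\text{ for all }i\in I\Big\}.$$

This function is nonnegative, convex and $(C_1/L)$-Lipschitz. Its mean, and hence its median, is bounded by a constant times

$$\Big(\sum_{i\in I}h_i^2\|M_i^H\|_F^2\Big)^{1/2}\lesssim\sqrt{sL}.$$

Apply Talagrand's inequality with $t^2=CL(|I|+L^4)$. Take a union bound over $\mathcal B$, $H$, $I$, and $h$ in a $\frac12$-net of size at most $5^{|I|}$. Summing over batches, we obtain

$$\sum_{i\in I}\langle M_i^{H(u)}\sigma_i,u\rangle^2\lesssim sL^2+L^4+|I|/L\tag{12}$$

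simultaneously for all unit $u$ and all $I\subset[N]\setminus\mathcal E$.

Put $r_i'=\langle M_i^{H(u)}\sigma_i,u\rangle$, so that $|r_i-r_i'|\le1/L\le\frac1{400}$. Apply (12) to $I=\{i\notin\mathcal E:|r_i'|>\frac1{400}\}$. The term $|I|/L$ can be absorbed into the left side, which gives $\sum_{i\in I}r_i'^2\lesssim sL^2+L^4$.

On $\mathcal E$ we use $r_i'^2\lesssim sL$. All other indices have $|r_i|\le\frac1{200}$. The sum in (c) is therefore $O(sL^5)$, which suffices by (4). ∎

**Lemma 3.6 (Tails).** *On these events there is a constant $\kappa\in(0,\frac13)$, depending only on $\mathcal K$, such that for all unit $u$ and all $t\ge\|A^\top u\|_\infty+\frac1{50}$,*

$$\Big(\sum_i\big(|\langle\lambda_i,u\rangle|-t\big)_+^2\Big)^{1/2}\le(1-3\kappa)\gamma_0 .$$

*Proof.* Let $H=H(u)$ and $\alpha_k=|\langle a_k,u\rangle|\le1$. Then $(|\langle\lambda_i,u\rangle|-t)_+\le y_i+(|r_i|-\frac1{200})_+$, where

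$$y_i=\Big(\sum_{k\in S_i\cap H}\alpha_k(\theta_k+e_{ki})-t+\tfrac1{200}\Big)_+ .$$

If $S_i\cap H=\emptyset$, then $y_i=0$.

If $S_i\cap H=\{k\}$, then (9) gives $y_i\le\alpha_k(e_{ki}-\frac1{100})_+$. By (6) and (9), at least $cm$ indices $i\in I_k$ have $\min\{e_{ki},\frac1{100}\}\gtrsim\gamma_0/\sqrt m$. Hence

$$\sum_{i\in I_k}\big(e_{ki}-\tfrac1{100}\big)_+^2\le\gamma_k^2-\sum_{i\in I_k}\min\{e_{ki},\tfrac1{100}\}^2\le(1-c)\gamma_0^2 .$$

By (10), these indices contribute at most $(1+L^{-2})(1-c)\gamma_0^2$ to $\sum_iy_i^2$.

If $|S_i\cap H|\ge2$, Cauchy–Schwarz gives $y_i^2\lesssim L\sum\alpha_k^2$, where the sum runs over ordered pairs $k\ne l$ in $S_i\cap H$. By Lemma 3.2(b) and (10), these indices contribute $O(L\cdot L^4\cdot mL^{-6})=O(m/L)$.

Since $m/L\le L^{-1/2}\gamma_0^2$, the triangle inequality and Lemma 3.5(c) finish the proof. ∎

### 3.5 Proof of Theorem 2.5

The row norms of $X$ were estimated in Section 3.2. The matrix $\hat X\hat X^\top$ is a sum of independent positive semidefinite matrices of norm $O(sL/m)$, and its mean is $\mathrm{Id}$. So (3) gives $\hat X\hat X^\top\succeq\frac14\mathrm{Id}$ with high probability.

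We show that $\vartheta\Lambda$ is a certificate. By Lemma 3.4(i) and (8),

$$\langle\vartheta\Lambda,AX\rangle=\vartheta\sum_k\big(\theta_k\|x^k\|_1+\gamma_k\|x^k\|_2\big)=\Theta(A,X).$$

Let $v$ and $z$ be unit vectors, and let $k$ maximize $|\langle a_k,v\rangle|$. We claim that

$$\langle\Lambda,vz^\top\rangle\le\theta_k\|z\|_1+(1-\kappa)\gamma_k+\kappa\gamma_k\langle\Phi_k,vz^\top\rangle_+ .\tag{13}$$

After possibly changing the signs of both vectors, write $v=\alpha a_k+\beta u$. Here $u\perp a_k$ is a unit vector, $\alpha,\beta\ge0$ and $\alpha^2+\beta^2=1$. Put $\psi=\Lambda^\top v$.

*Case $\beta\ge\frac14$.* Then $\|A^\top v\|_\infty=\alpha\le1-\frac1{32}$, so Lemma 3.6 applies to $v$ with $t=\theta_k$. It gives $\langle\psi,z\rangle\le\theta_k\|z\|_1+(1-3\kappa)\gamma_0$. By (9), this implies (13).

*Case $\beta<\frac14$.* For $i\in I_k$, Lemma 3.4(i) gives

$$\psi_i=\alpha\theta_k\sigma_{ki}+\alpha\gamma_k\hat x^k_i+\beta\langle\lambda_i,u\rangle.$$

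For $i\notin I_k$, Lemma 3.5(a) gives

$$|\psi_i|\le\tfrac14+\beta|\langle\lambda_i,u\rangle|\le\tfrac34+\beta\big(|\langle\lambda_i,u\rangle|-2\big)_+ .$$

We can therefore write

$$\psi=\varphi+\alpha\gamma_k\hat x^k+\beta\zeta,\qquad\|\varphi\|_\infty\le\theta_k,$$

where $\zeta_i=\langle\lambda_i,u\rangle$ on $I_k$ and $|\zeta_i|\le(|\langle\lambda_i,u\rangle|-2)_+$ elsewhere. Lemma 3.5(b) and Lemma 3.6 with $t=2$ yield

$$\|\zeta\|_2\le(1-3\kappa)\gamma_0+C\sqrt{m/L}\le(1-\kappa)\gamma_k .$$

By Lemma 3.4(ii), $\langle\zeta,x^k\rangle=\langle u,\Lambda x^k\rangle=0$. Pythagoras' theorem now gives

$$\|(1-\kappa)\alpha\gamma_k\hat x^k+\beta\zeta\|_2\le(1-\kappa)\gamma_k.$$

Pairing $\psi$ with $z$ and using $\alpha\langle\hat x^k,z\rangle=\langle\Phi_k,vz^\top\rangle$ proves (13).

Finally, $1-\langle\Phi_k,vz^\top\rangle_+\ge\frac14\|vz^\top-\Phi_k\|_F^2$. Thus (8) and (13) imply (2) for $\vartheta\Lambda$, with

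$$\mu=\tfrac14\vartheta\kappa\min_k\gamma_k\gtrsim\gamma^2/\sqrt m.$$

The total failure probability is $O(e^{-2L})\le e^{-L}$. ∎

## 4 Discussion and Open Questions

We have shown that a balanced $\ell_1$-$\ell_2$ penalty identifies an overcomplete dictionary, including its size, in the standard random model. The sample size and the sparsity are within logarithmic factors of the limits in Remark 2.7. Three questions remain.

First, convexity does not make (1) tractable. Evaluating the dual norm requires maximizing a convex function over the sphere. It would be useful to know when local or conditional gradient methods, such as those in [5, 6, 12], reach the minimizer.

Second, the logarithmic exponents are not optimized, so the theorems are asymptotic in nature. The choice of $\gamma$ requires knowing the activation frequency $s/n$ within a factor $L^{1/4}$. The proof relies on the $\ell_2$-term and does not cover the plain $\ell_1$-criterion with a fixed number of atoms.

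Third, we use independent signs and uniform supports. Nonnegative coefficients, and atoms that are used with very different frequencies, would require new estimates.

## References

[1] A. Agarwal, A. Anandkumar, P. Netrapalli, "A clustering approach to learning sparsely used overcomplete dictionaries," *IEEE Trans. Inf. Theory*, 2017.

[2] F. Bach, J. Mairal, J. Ponce, "Convex sparse matrix factorizations," arXiv:0812.1869, 2008.

[3] B. Barak, J. Kelner, D. Steurer, "Dictionary learning and tensor decomposition via the sum-of-squares method," *STOC*, 2015.

[4] E. Candès, C. Fernandez-Granda, "Towards a mathematical theory of super-resolution," *Comm. Pure Appl. Math.*, 2014.

[5] F. Bach, "Convex relaxations of structured matrix factorizations," arXiv:1309.3117, 2013.

[6] L. Chizat, "Sparse optimization on measures with over-parameterized gradient descent," *Math. Program.*, 2022.

[7] S. Foucart, H. Rauhut, *A Mathematical Introduction to Compressive Sensing*, Birkhäuser, 2013.

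[8] Q. Geng, H. Wang, J. Wright, "On the local correctness of $\ell^1$-minimization for dictionary learning," arXiv:1101.5672, 2011.

[9] R. Gribonval, R. Jenatton, F. Bach, "Sparse and spurious: dictionary learning with noise and outliers," *IEEE Trans. Inf. Theory*, 2015.

[10] R. Gribonval, K. Schnass, "Dictionary identification: sparse matrix-factorisation via $\ell_1$-minimisation," *IEEE Trans. Inf. Theory*, 2010.

[11] D. Gross, "Recovering low-rank matrices from few coefficients in any basis," *IEEE Trans. Inf. Theory*, 2011.

[12] B. Haeffele, R. Vidal, "Structured low-rank matrix factorization: global optimality, algorithms, and applications," *IEEE Trans. Pattern Anal. Mach. Intell.*, 2020.

[13] J. Hu, K. Huang, "Global identifiability of $\ell_1$-based dictionary learning via matrix volume optimization," *NeurIPS*, 2023.

[14] M. Ledoux, *The Concentration of Measure Phenomenon*, AMS, 2001.

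[15] J. Maly, "Robust sensing of low-rank matrices with non-orthogonal sparse decomposition," arXiv:2103.05523, 2021.

[16] A. McRae, J. Romberg, M. Davenport, "Optimal convex lifted sparse phase retrieval and PCA with an atomic matrix norm regularizer," arXiv:2111.04652, 2021.

[17] A. Novikov, S. White, "Dictionary learning for the almost-linear sparsity regime," *ALT*, 2023.

[18] D. Spielman, H. Wang, J. Wright, "Exact recovery of sparsely-used dictionaries," *COLT*, 2012.

[19] Y. Sun, K. Huang, "Global identifiability of overcomplete dictionary learning via L1 and volume minimization," *ICLR*, 2025.

[20] J. Tropp, "User-friendly tail bounds for sums of random matrices," *Found. Comput. Math.*, 2012.

[21] Y. Wang, S. Wu, B. Yu, "Unique sharp local minimum in $\ell_1$-minimization complete dictionary learning," *J. Mach. Learn. Res.*, 2020.
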